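\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\tr}{tr}

\newtheorem*{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}

\title[The Thue--Morse spectrum has dimension one]{A short proof that the Thue--Morse spectrum has Hausdorff dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu and Qu proved that the spectrum of the Thue--Morse Hamiltonian has Hausdorff dimension at least $\ln 2/(140\ln 2.1)$ at every coupling. Liu and Lv recently showed that the dimension equals $1$. We give a short, elementary and self-contained proof of both results. The transfer matrices are governed by a quadratic map of $\C^2$. The intermediate value theorem gives bounded orbits of this map that follow the doubling map on an explicit Cantor set.
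\end{abstract}

\maketitle

\section{Introduction}

Let $u_1u_2\cdots=abbabaab\cdots$ be the fixed point of the substitution $\tau(a)=ab$, $\tau(b)=ba$ that begins with $a$. For $k\ge1$ put $v(k)=1$ if $u_k=a$, $v(k)=-1$ if $u_k=b$, and $v(1-k)=v(k)$. The Thue--Morse Hamiltonian with coupling $\lambda\in\R$ acts on $\ell^2(\Z)$ by
\[
(H_\lambda\psi)(k)=\psi(k+1)+\psi(k-1)+\lambda v(k)\psi(k).
\]

\begin{thm}
For every $\lambda\in\R$ we have $\dim_H\sigma(H_\lambda)=1$. In particular,
\[
\dim_H\sigma(H_\lambda)\ge\frac{\ln2}{140\ln2.1}.
\]
\end{thm}

\subsection*{Previous results}
The study of this spectrum through its trace polynomials goes back to Axel and Peyri\`ere \cite{AP} and Bellissard \cite{B}. For $\lambda\ne0$ the spectrum has Lebesgue measure zero; see \cite{BG}.

The displayed bound is the main theorem of Liu and Qu \cite{LQ}. They show that rescaled trace polynomials approach $2\cos x$, and they carry estimates on all Taylor coefficients through a Cantor construction. Liu and Tang \cite{LT} have a shorter argument for the substitutions $a\mapsto a^kb^k$, $b\mapsto b^ka^k$ with $k\ge2$, but note that it does not apply directly to $k=1$.

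The value $1$ is due to Liu and Lv \cite{LL}. They write the trace recursion as the Chebyshev map plus a transverse deviation. They then use Floquet theory to subdivide spectral bands, a central limit theorem of Fernando and Schindler for unbounded observables to select pieces with small deviation, and a further selection to control the lengths of the pieces.

\subsection*{What is new}
The statement is thus known, and our contribution is the proof. As in \cite{LQ,LL}, we compare the dynamics with angle doubling. There are three simplifications.

\begin{enumerate}
\item We encode the two transfer matrices themselves by a pair $(z,w)\in\C^2$. The angle is then just $\arg z$, and neither trace polynomials nor bands are needed.
\item We prescribe the angles explicitly, by inserting $3m$ zeros in every block of $m^2$ binary digits. The zeros contract $w$ by a factor $4^{-m^2}$ relative to the trivial estimate, which pays for \emph{arbitrary} digits in the rest of the block. This replaces the central limit theorem.
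\item In these coordinates the dynamics has Lipschitz constant close to $2$ wherever $w$ is small. This replaces all estimates of Taylor coefficients and interval lengths.
\end{enumerate}

The quantity $-4|w|^2$ is the transverse deviation of \cite{LL}. Its superexponential decay near angle zero also appears there, where it is used to find an initial band. Here it is used in every block.

We quote only textbook facts on Hausdorff dimension \cite[Chapters 2 and 9]{F}:
\begin{itemize}
\item[(D1)] If $f$ is $\alpha$-H\"older on $X$, then $\dim_HX\ge\alpha\dim_Hf(X)$. Locally bi-Lipschitz maps between subsets of $\R$ preserve dimension.
\item[(D2)] A nonempty compact subset of $\R$ that is the disjoint union of $N$ similar copies of itself, each of ratio $\rho<1$, has dimension $\ln N/\ln(1/\rho)$.
\end{itemize}

Throughout, $\lambda$ is fixed, $H=H_\lambda$ and $r=\sqrt{1+\lambda^2}$.

\section{A quadratic map}

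Define $F:\C^2\to\C^2$ by
\[
F(z,w)=\bigl(z^2-|w|^2,\ (z-\bar z)w\bigr).
\]

\begin{lem}\label{spec}
Let $0<|s|<\pi$. If the $F$-orbit of $(re^{is},\lambda)$ is bounded, then $E=|1+re^{is}|$ belongs to $\sigma(H)$.
\end{lem}

\begin{proof}
The transfer matrices $A_n$, $B_n$ over the words $\tau^n(a)$, $\tau^n(b)$ at energy $E$ are given by
\[
A_0=\begin{pmatrix}E-\lambda&-1\\1&0\end{pmatrix},\quad
B_0=\begin{pmatrix}E+\lambda&-1\\1&0\end{pmatrix},\quad
\begin{aligned}A_{n+1}&=B_nA_n,\\ B_{n+1}&=A_nB_n.\end{aligned}
\]
Multiplying out gives $A_1=Z-\lambda S$ and $B_1=Z+\lambda S$, where
\[
Z=\begin{pmatrix}E^2-r^2&-E\\E&-1\end{pmatrix},\qquad
S=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Since $\tr Z=2r\cos s$ and $\det Z=r^2$, the characteristic polynomial of $Z$ is the minimal polynomial of $re^{is}$ over $\R$. By Cayley--Hamilton there is a unital $\R$-algebra homomorphism $z\mapsto[z]$ from $\C$ to the real $2\times2$ matrices with $[re^{is}]=Z$. We have $S^2=I$ and $SZS=(\tr Z)I-Z=[re^{-is}]$, so $S[z]=[\bar z]S$ for all $z$. Hence
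\[
\bigl([z]\pm[w]S\bigr)\bigl([z]\mp[w]S\bigr)=\bigl[z^2-|w|^2\bigr]\mp\bigl[(z-\bar z)w\bigr]S.
\]
By induction, $A_n=[z]-[w]S$ and $B_n=[z]+[w]S$ with $(z,w)=F^{n-1}(re^{is},\lambda)$. So the matrices $A_n$ are bounded. Since $\det A_n=1$, so are their inverses.

The rest is standard. Suppose $G=(H-E)^{-1}$ exists. For $j\le0$, the vector $\psi=G\delta_j\in\ell^2(\Z)$ satisfies $(H\psi)(k)=E\psi(k)$ for all $k\ge1$. Therefore
\[
\begin{pmatrix}\psi(1)\\\psi(0)\end{pmatrix}
=A_n^{-1}\begin{pmatrix}\psi(2^n+1)\\\psi(2^n)\end{pmatrix}\longrightarrow0\qquad(n\to\infty),
\]
that is, $G(1,j)=G(0,j)=0$. As $G$ is self-adjoint, also $G(-1,0)=0$. Thus $G\delta_0$ vanishes at $-1$, $0$ and $1$, which contradicts $((H-E)G\delta_0)(0)=1$.
\end{proof}

The point $(re^{is},\lambda)$ lies on the quadric $Q=\{|z|^2-|w|^2=1\}$. We have $F(Q)\subset Q$, because
\[
\bigl|z^2-|w|^2\bigr|^2-|z-\bar z|^2|w|^2=\bigl(|z|^2-|w|^2\bigr)^2.
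\]
For $s\in\R$ and $n\ge-1$ put
\[
p_n(s)=(z_n(s),w_n(s))=F^{n+1}(re^{is},\lambda)\in Q.
\]
We need three elementary relations.

\emph{The angle nearly doubles.} Write $z_{n+1}=z_n^2(1-\xi_n)$ with $\xi_n=|w_n|^2/z_n^2$. Then $|\xi_n|=|w_n|^2/(1+|w_n|^2)<1$. So, with $\Arg$ the principal argument, the formulas
\[
\theta_{-1}(s)=s,\qquad\theta_{n+1}=2\theta_n+\Arg(1-\xi_n)
\]
define continuous functions $\theta_n:\R\to\R$ with $z_n=|z_n|e^{i\theta_n}$. Since $|\log(1-\xi_n)|\le\sum_{k\ge1}|\xi_n|^k=|w_n|^2$, we have
\begin{equation}\label{angle}
|\theta_{n+1}-2\theta_n|\le|w_n|^2.
\end{equation}

\emph{Angles near $\pi\Z$ contract $w$.} By the definition of $F$,
\begin{equation}\label{mult}
|w_{n+1}|=2|z_n|\,|\sin\theta_n|\,|w_n|.
\end{equation}

\emph{A Lipschitz bound.} In the norm $\|(z,w)\|=|z|+|w|$,
\begin{equation}\label{lip}
\|F(p)-F(p')\|\le(\|p\|+\|p'\|)\,\|p-p'\|.
\end{equation}
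Indeed, let $p=(z,w)$, $p'=(z',w')$, $y=\operatorname{Im}z$ and $y'=\operatorname{Im}z'$. The first coordinate of $F(p)-F(p')$ has modulus at most
\[
(|z|+|z'|)|z-z'|+(|w|+|w'|)|w-w'|.
\]
The second equals $i(y+y')(w-w')+i(w+w')(y-y')$, so it has modulus at most
\[
(|z|+|z'|)|w-w'|+(|w|+|w'|)|z-z'|.
\]
Adding the two bounds gives \eqref{lip}.

\section{Bounded orbits with prescribed angles}

Fix an integer $m\ge4$ and a number $\eta$ with
\[
0<\eta\le\min\{4^{-m-1},\,(4r^4)^{-1}\}.
\]
Let
\[
T=\Bigl\{\pi\sum_{j\ge0}d_j2^{-j-1}:\ d_j\in\{0,1\},\ d_j=0\text{ whenever }(j\bmod m^2)<3m\Bigr\}.
\]
The compact set $T$ is the disjoint union of the sets $2^{-m^2}(T+\pi k)$ over the integers $0\le k<2^{m^2-3m}$. By (D2) it has dimension $1-3/m$. Since $2^{-m^2}T\subset T$, the set $T_\eta=T\cap[0,\eta]$ contains a scaled copy of $T$. Hence
\begin{equation}\label{dimT}
\dim_HT_\eta=1-3/m.
\end{equation}

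The next lemma is proved by the usual nested-interval argument for shadowing under an expanding map.

\begin{lem}\label{shadow}
For each $t\in T_\eta$ there is $s\in[-\eta,\eta]$ such that, for all $n\ge0$,
\begin{equation}\label{good}
|\theta_n(s)-2^nt|\le\eta\qquad\text{and}\qquad|w_n(s)|^2\le\eta.
\end{equation}
\end{lem}

\begin{proof}
Put $c_n=4^{1-m}$ if $(n\bmod m^2)<m$, and $c_n=4$ otherwise. The product over one period is $4^{m(1-m)}4^{m^2-m}=1$, and the small factors come first. Hence $c_0c_1\cdots c_n\le1$ for all $n\ge0$.

We claim that if \eqref{good} holds for a given $n$ and $s$, then
\begin{equation}\label{step}
|w_{n+1}(s)|\le c_n|w_n(s)|.
\end{equation}
We have $2|z_n|\le2\sqrt{1+\eta}<2.1$, so \eqref{mult} settles the case $c_n=4$. In the other case the digits $d_n,\dots,d_{n+2m}$ of $t$ vanish, so $2^nt$ is within $\frac\pi24^{-m}$ of $\pi\Z$. Then
\[
2|z_n|\,|\sin\theta_n|\le2.1\Bigl(\frac\pi2+\frac14\Bigr)4^{-m}<4^{1-m},
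\]
and the claim follows from \eqref{mult}.

Let $J_n=[2^nt-\eta,\,2^nt+\eta]$. We construct compact intervals $[-\eta,\eta]\supset K_0\supset K_1\supset\cdots$ such that
\[
\theta_n(K_n)=J_n\qquad\text{and}\qquad|w_n|^2\le\eta\ \text{ on }K_n.
\]
Any $s\in\bigcap_nK_n$ then proves the lemma. Recall that if the image of a compact interval under a continuous real function contains a compact interval $J$, then some compact subinterval is mapped exactly onto $J$.

For $n=0$ we have
\[
w_0(s)=2i\lambda r\sin s,\qquad\theta_0(s)=2s+\Arg\bigl(1-\lambda^2r^{-2}e^{-2is}\bigr).
\]
Thus $|w_0|^2\le4r^4\eta^2\le\eta$ on $[-\eta,\eta]$. The $\Arg$ term is odd in $s$ and is nonnegative at $s=\eta$. So $\theta_0([-\eta,\eta])\supset[-2\eta,2\eta]\supset J_0$, which gives $K_0$.

Suppose $K_0,\dots,K_n$ have been constructed. On $K_n$, \eqref{good} holds at all times $0,\dots,n$, so \eqref{step} gives
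\[
|w_{n+1}|\le c_0\cdots c_n|w_0|\le\sqrt\eta.
\]
By \eqref{angle}, $|\theta_{n+1}-2\theta_n|\le\eta$ on $K_n$. At a point of $K_n$ where $\theta_n=2^nt-\eta$ we therefore have $\theta_{n+1}\le2^{n+1}t-\eta$. At a point where $\theta_n=2^nt+\eta$ we have $\theta_{n+1}\ge2^{n+1}t+\eta$. Hence $\theta_{n+1}(K_n)\supset J_{n+1}$, which gives $K_{n+1}$.
\end{proof}

\section{Proof of the theorem}

For each $t\in T_\eta$ choose a point $s(t)$ as in Lemma~\ref{shadow}, and let $X=\{s(t):t\in T_\eta\}$. Put
\[
\Lambda=2\bigl(\sqrt{1+\eta}+\sqrt\eta\bigr),\qquad\alpha=\frac{\ln2}{\ln\Lambda}.
\]
By \eqref{good}, $\|p_n(s)\|\le\Lambda/2$ for all $s\in X$ and $n\ge0$. Let $C$ be a Lipschitz constant of the smooth map $p_0$ on $[-\eta,\eta]$. Iterating \eqref{lip} gives
\begin{equation}\label{growth}
\|p_n(s)-p_n(s')\|\le C\Lambda^n|s-s'|\qquad(s,s'\in X,\ n\ge0).
\end{equation}

Take $t\ne t'$ in $T_\eta$ and write $s=s(t)$, $s'=s(t')$. Choose $n\ge0$ with $1<2^n|t-t'|\le2$. By \eqref{good},
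\[
\tfrac12\le|\theta_n(s)-\theta_n(s')|\le\tfrac52<\pi.
\]
Since $z_n(s)$ and $z_n(s')$ have modulus at least $1$, it follows that $|z_n(s)-z_n(s')|\ge2\sin\frac14>\frac13$. By \eqref{growth}, $\Lambda^{-n}\le3C|s-s'|$, and so
\[
|t-t'|\le2\cdot2^{-n}=2\Lambda^{-n\alpha}\le2(3C)^\alpha|s-s'|^\alpha.
\]
Thus $t\mapsto s(t)$ is injective, and its inverse $X\to T_\eta$ is $\alpha$-H\"older. By (D1) and \eqref{dimT}, $\dim_HX\ge\alpha(1-3/m)$.

By Lemma~\ref{spec}, the map $s\mapsto|1+re^{is}|=(1+r^2+2r\cos s)^{1/2}$ sends $X\setminus\{0\}$ into $\sigma(H)$. For $0<|s|<\pi$ it is smooth with nonzero derivative, hence locally bi-Lipschitz. Therefore
\[
\dim_H\sigma(H)\ge\Bigl(1-\frac3m\Bigr)\frac{\ln2}{\ln\bigl(2\sqrt{1+\eta}+2\sqrt\eta\bigr)}.
\]
Since $\eta\le4^{-5}$, we have $\Lambda<2.1$. So $m=4$ already gives $\dim_H\sigma(H)\ge\ln2/(4\ln2.1)$, which is the bound of Liu and Qu with $4$ in place of $140$. Letting $\eta\to0$ and then $m\to\infty$ gives $\dim_H\sigma(H)\ge1$, and equality holds because $\sigma(H)\subset\R$. \qed

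\begin{thebibliography}{9}

\bibitem{AP}
F.~Axel and J.~Peyri\`ere, \emph{Spectrum and extended states in a harmonic chain with controlled disorder: effects of the Thue--Morse symmetry}, J. Stat. Phys. \textbf{57} (1989), 1013--1047.

\bibitem{B}
J.~Bellissard, \emph{Spectral properties of Schr\"odinger's operator with a Thue--Morse potential}, in: Number Theory and Physics (Les Houches, 1989), Springer Proc. Phys. \textbf{47}, Springer, 1990, 140--150.

\bibitem{BG}
A.~Bovier and J.-M.~Ghez, \emph{Spectral properties of one-dimensional Schr\"odinger operators with potentials generated by substitutions}, Comm. Math. Phys. \textbf{158} (1993), 45--66.

\bibitem{F}
K.~Falconer, \emph{Fractal Geometry: Mathematical Foundations and Applications}, 2nd ed., Wiley, 2003.

\bibitem{LL}
Q.~Liu and Y.~Lv, \emph{The Hausdorff dimension of the spectrum of the Thue--Morse Hamiltonian}, arXiv:2609.12782 (2026).

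\bibitem{LQ}
Q.~Liu and Y.~Qu, \emph{On the Hausdorff dimension of the spectrum of Thue--Morse Hamiltonian}, Comm. Math. Phys. \textbf{338} (2015), 867--891; arXiv:1410.1856.

\bibitem{LT}
Q.~Liu and Z.~Tang, \emph{The Hausdorff dimension of spectrum of a class of generalized Thue--Morse Hamiltonians}, arXiv:2202.08592 (2022).

\end{thebibliography}

\end{document}
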